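\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\SRP}{\mathsf{SRP}}
\newcommand{\SCSRP}{\mathsf{SC}\text{-}\mathsf{SRP}}
\newcommand{\iSRP}{\infty\text{-}\mathsf{SC}\text{-}\mathsf{SRP}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\BSCFA}{\mathsf{BSCFA}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hech}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bN}{\bar N}
\newcommand{\bG}{\bar G}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\st}{\mid}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
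\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ls}{ls}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The subcomplete fragment of SRP under diamond]{The subcomplete fragment of the strong reflection principle under diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E50, 03E55, 03E57}
\keywords{Strong reflection principle, subcomplete forcing, bounded forcing axioms, Namba forcing, diagonal reflection}

\begin{abstract}
Relative to a supercompact cardinal, the $\infty$-subcomplete fragment of the strong reflection principle, together with $\diamondsuit$, does not imply even the bounded subcomplete forcing axiom. In the separating model, the forcing axiom holds for every $\infty$-subcomplete forcing that keeps the cofinality of $\omega_2$ uncountable, while the bounded forcing axiom for Namba forcing fails. This answers questions of Fuchs and of Fuchs and Sakai. It is also shown that under $\diamondsuit$, the fragment implies strongly exact diagonal stationary reflection at every regular cardinal above $\omega_1$.
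\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Todor\v{c}evi\'c's strong reflection principle $\SRP$ is a combinatorial statement that accounts for much of the strength of Martin's Maximum. In the form due to Feng and Jech \cite{FJ}, it provides a continuous $\in$-chain of length $\omega_1$ through any projective stationary set. Fuchs \cite{F} attached a fragment of $\SRP$ to each forcing class. The fragments $\SCSRP$ and $\iSRP$, belonging to subcomplete and $\infty$-subcomplete forcing, are compatible with $\diamondsuit$ and recover many consequences of Jensen's subcomplete forcing axiom $\SCFA$. They are of most interest under $\CH$, since they say nothing about cardinals up to the continuum.

It has been open whether, under $\CH$, these fragments are weaker than the corresponding forcing axioms. The best separation is the local one in \cite[Thm.~4.25]{F}. There, $\SCSRP(\omega_2)$ and $\CH$ hold, as does the ${\le}\omega_2$-bounded forcing axiom for subcomplete forcing that preserves uncountable cofinalities, but $\BSCFA({\le}\omega_2)$ fails. The proof uses that $L$ computes uncountable cofinalities correctly in the model. This cannot happen under the full fragment, which refutes square at singular cardinals and hence yields $0^\#$. A global separation is asked for in \cite[\S5]{F}, and again by Fuchs and Sakai \cite[Question 5.5]{FSa}, who had shown that $\iSRP+\CH$ is stronger than expected: it implies Larson's reflection principle $\mathsf{OSR}_{\omega_2}$.

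The main result of this article is a global separation, from the weakest of the bounded axioms.

\begin{thm}\label{thm:main}
Let $\Gamma$ be the class of $\infty$-subcomplete forcing notions that force the $\omega_2$ of the ground model to have uncountable cofinality. If there is a supercompact cardinal, then the following hold in some forcing extension:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\diamondsuit$,
\item the forcing axiom $\FA(\Gamma)$,
\item $\iSRP$, and hence $\SCSRP$, at every regular cardinal above $\omega_1$,
\item the bounded forcing axiom for Namba forcing fails, and hence so does $\BSCFA$.
\end{enumerate}
\end{thm}

Here $\BSCFA$ is $\BSCFA({\le}\omega_1)$, the bottom of the hierarchy of bounded subcomplete forcing axioms. The only $\infty$-subcomplete forcing notions missing from $\Gamma$ are those that can do what Namba forcing does to the cofinality of $\omega_2$. A variant of the construction shows that $\FA^{++}(\Gamma)+\diamondsuit$ does not imply $\BSCFA({\le}\omega_2)$; see Theorem \ref{thm:plus}.

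There is also a result in the positive direction. Fuchs and Sakai obtained diagonal reflection above $\omega_2$ from $\diamondsuit$ and an enhanced, forcing axiom type version of the fragment. They asked \cite[Question 5.4]{FSa} whether the plain fragment gives it under $\CH$, and whether $\diamondsuit$ helps. It does.

\begin{thm}\label{thm:dsr}
Assume $\diamondsuit$, and let $\lambda>\omega_1$ be regular. Then $\iSRP(\lambda)$ implies strongly exact $\DSR(\omega_1,S^\lambda_\omega)$.
\end{thm}

I do not know whether $\CH$ suffices here when $\lambda>\omega_2$.

The closest precedent for clause (4) of Theorem \ref{thm:main} is due to Zapletal \cite{Z}, who made the bounded forcing axiom for Namba forcing fail by a single $\sigma$-closed forcing. I take three ideas from his proof: adding a tree with no branches besides the designated ones, making promises about countable sets of branches, and defeating these promises by games on Namba trees. The new task is to keep such promises along an iteration whose limit stages add new $\omega$-sequences of ordinals. To this end, the branches are arranged in a scale, so that one promise per limit stage suffices, and the inverse limit is replaced with a limit that has the promise built in. The analysis of the iteration follows the pattern of Jensen's iteration theorem \cite{J} and of \cite[Thm.~4.17]{F}. Limits of countable cofinality other than inverse limits are already allowed in Jensen's nicely subcomplete iterations; see \cite[\S2.2]{FSw}.

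Section \ref{sec:background} collects definitions, the results quoted from the literature, and a fusion lemma. Theorem \ref{thm:dsr} is proved in Section \ref{sec:consequences}. Section \ref{sec:separations} contains the separations and does not depend on Section \ref{sec:consequences}. Open problems are listed in Section \ref{sec:questions}.

\section{Background}\label{sec:background}

\subsection{Subcomplete forcing and its fragment of $\SRP$}

A transitive model $\bN$ of $\ZFCm$ is \emph{full} if for some $\gamma>0$, $L_\gamma(\bN)\models\ZFCm$, and every function in $L_\gamma(\bN)$ from an element of $\bN$ to $\bN$ has its range in $\bN$. As usual, $L_\tau^A$ is the structure $\langle L_\tau[A],\in,A\cap L_\tau[A]\rangle$.

\begin{defn}[\cite{FSw}]
A cardinal $\theta$ \emph{verifies} a forcing $\Q\in H_\theta$ if the following holds. Let $H_\theta\sub N=L_\tau^A\models\ZFCm$ with $\theta<\tau$. Let $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full, $\theta\in\ran(\sigma)$ and $\sigma(\bar\Q)=\Q$. Let $\bar H$ be $\bar\Q$-generic over $\bN$, and let $x\sub\bN$ be finite. Then some condition in $\Q$ forces that there is a $\sigma':\bN\prec N$ which agrees with $\sigma$ on $x\cup\{\bar\Q\}$ and maps $\bar H$ into the generic filter.

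The forcing $\Q$ is \emph{$\infty$-subcomplete} if all sufficiently large $\theta$ verify it.
\end{defn}

Jensen's subcompleteness places a further demand on $\sigma'$, so subcomplete forcing is $\infty$-subcomplete.

\begin{defn}[\cite{F}]
Let $\lambda>\omega_1$ be regular. A set $S\sub[H_\lambda]^\omega$ is \emph{spread out} if the following holds for all sufficiently large $\theta$. Whenever $H_\theta\sub N=L_\tau^A\models\ZFCm$, $X\prec N$ is countable with full transitive collapse, and $S,\theta,a\in X$, there are a $Y\prec N$ with $Y\cap H_\lambda\in S$ and an isomorphism $\pi:X\to Y$ with $\pi(a)=a$.

The principle $\iSRP(\lambda)$ says that every spread out subset of $[H_\lambda]^\omega$ contains a continuous $\in$-chain of length $\omega_1$, and $\iSRP$ asserts this for all $\lambda$.
\end{defn}

\begin{fact}[{\cite[2.9, 2.24, 2.27, 3.9]{F}}]\label{fact:spread}
Let $\lambda>\omega_1$ be regular.
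\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $S\sub[H_\lambda]^\omega$ is spread out, then the forcing $\P_S$ that adds a continuous $\in$-chain of length $\omega_1$ through $S$ by initial segments is countably distributive and $\infty$-subcomplete.
\item To show that $S$ is spread out, it is enough to consider those $X$ that contain a fixed additional parameter.
\item If $\lambda>2^\omega$ and $B\sub S^\lambda_\omega$ is stationary, then $\{Y\in[H_\lambda]^\omega\st\sup(Y\cap\lambda)\in B\}$ is spread out.
\end{enumerate}
\end{fact}

By (1), $\P_S\in\Gamma$ whenever $S$ is spread out. Thus $\FA(\Gamma)$ implies $\iSRP$. I will also need the following special case of the main technical lemma of \cite{F}.

\begin{fact}[{\cite[Lemma 3.5]{F}}]\label{fact:steer}
Let $\lambda>2^\omega$ and $\theta>2^{2^\lambda}$ be regular, and let $H_\theta\sub N=L_\tau^A\models\ZFCm$. Let $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full and $\sigma(\bar\lambda)=\lambda$. Let $x\sub\bN$ be finite and $\eta<\lambda$. Then there is a $\sigma':\bN\prec N$ that agrees with $\sigma$ on $x\cup\{\bar\lambda\}$, with $\sup\sigma'[\bar\lambda]>\eta$.
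\end{fact}

The axiom $\BFA(\Q,{\le}\lambda)$ says that any $\omega_1$ many maximal antichains of size at most $\lambda$ in the completion of $\Q$ are met by a filter. Its version for all subcomplete $\Q$ is $\BSCFA({\le}\lambda)$. The bound is omitted if $\lambda=\omega_1$. \emph{Namba forcing} $\Nm$ consists of the nonempty trees of increasing finite sequences from $\omega_2$ in which each node has $\omega_2$ many extensions. It adds a cofinal sequence $\dot r:\omega\to\omega_2^V$.

\begin{fact}\label{fact:bfa}\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \textnormal{(Jensen \cite[Lemma 6.2]{J})} Under $\CH$, $\Nm$ is subcomplete.
\item \textnormal{(Bagaria \cite{B})} If $\BFA(\Q)$ holds, then every $\Sigma_1$ statement with parameters in $H_{\omega_2}$ that is forced by $\Q$ is true.
\item \textnormal{(\cite[Thm.~1.3]{CS}, see \cite[Fact 4.21]{F})} Assume $\BFA(\Q,{\le}\omega_2)$. If $M$ is a transitive structure of size $\omega_2$ with $\omega_1$ many predicates, $\varphi$ is $\Sigma_1$, and $\Q$ forces $\varphi(\check M)$, then $\varphi(\bar M)$ holds for some transitive $\bar M$ that embeds elementarily into $M$.
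\end{enumerate}
\end{fact}

\subsection{Threads and fusion}

An iteration will be a chain $\langle\C_\gamma\st\gamma_0\le\gamma<\rho\rangle$ of complete Boolean algebras, each a complete subalgebra of the later ones. The projection to $\C_\gamma$ is $h_\gamma(b)=\bigwedge\{a\in\C_\gamma\st b\le a\}$. It preserves joins, satisfies $h_\gamma(a\wedge b)=a\wedge h_\gamma(b)$ for $a\in\C_\gamma$, and commutes with taking quotients by a generic filter for an earlier algebra.

For limit $\rho$, a \emph{thread} is a sequence $t=\langle t_\gamma\st\gamma_0\le\gamma<\rho\rangle$ with $0\ne t_\gamma=h_\gamma(t_{\xi})$ for $\gamma\le\xi$. Any cofinal set of its terms determines it. If $b\in\C_\gamma$ and $0\neq b\le t_\gamma$, then $t\wedge b$ denotes the thread whose terms from $\gamma$ on are $t_\xi\wedge b$.

\begin{lem}\label{lem:fusion}
Let $\langle\rho_n\st n<\omega\rangle$ be increasing and cofinal in $\rho$. Suppose that each node $x$ of a tree of height $\omega$ with root $r$ carries a stage $i_x<\rho$ and a nonzero $a_x\in\C_{i_x}$, so that:
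\begin{enumerate}[label=\textnormal{(\roman*)}]
\item stages do not decrease along branches, and nodes on level $n+1$ have stage at least $\rho_n$;
\item for each $x$, the elements $h_{i_x}(a_y)$, for $y$ an immediate successor of $x$, are pairwise disjoint and have join $a_x$.
\end{enumerate}
Then the formula $t_{\rho_n}=\bigvee\{h_{\rho_n}(a_z)\st z\text{ is on level }n+1\}$ defines a thread with $t_{i_r}=a_r$. If a filter $G$ is generic for each $\C_\gamma$ and contains each $t_\gamma$, then there is an infinite branch all of whose nodes $x$ have $a_x\in G$.
\end{lem}

\begin{proof}
By (ii), if $\gamma\le i_x$, then $h_\gamma(a_x)$ is the join of the $h_\gamma(a_y)$ over the immediate successors $y$ of $x$. Together with (i), this shows that $t$ is a thread and that $t_{i_r}=a_r$. Note also that the $a_x$ decrease along branches and are pairwise disjoint on each level.

We have $a_r\in G$. Suppose $a_x\in G$. By genericity, $b=h_{i_x}(a_y)\in G$ for some immediate successor $y$ of $x$. Take $n$ at least the level of $y$ with $\rho_n\ge i_y$. A node $z$ on level $n+1$ either lies above $y$, and then $h_{\rho_n}(a_z)\le a_y$, or satisfies $a_z\wedge b=0$, and then $h_{\rho_n}(a_z)\wedge b=0$. Hence $b\wedge t_{\rho_n}\le a_y$, and so $a_y\in G$.
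\end{proof}

\section{Consequences: diagonal reflection}\label{sec:consequences}

Fuchs and Sakai \cite[\S3]{FSa} use an antichain of $\lambda$ many stationary subsets of $\omega_1$ to tell a countable model which of $\lambda$ many stationary sets it should serve. Such an antichain need not exist for $\lambda>\omega_2$. Instead, I specify the index by its \emph{position} in the model. Positions are preserved by isomorphisms, so this is compatible with being spread out.

\begin{defn}
A function $e:\omega_1\to\omega_1$ \emph{guesses order types} if for every continuous $\sub$-increasing sequence $\langle x_\xi\st\xi<\omega_1\rangle$ of countable sets of ordinals, $e(\xi)=\otp(x_\xi)$ for stationarily many $\xi$.
\end{defn}

Under $\diamondsuit$, there is such a function. Take a $\diamondsuit$-sequence for binary relations, and let $e(\xi)$ be the order type of its $\xi$-th term whenever that is a reflexive well-ordering of a subset of $\xi$. Given $\langle x_\xi\rangle$, copy the ordering of $\bigcup_\xi x_\xi$ to a subset of $\omega_1$. For club many $\xi$, the restriction of the copy to $\xi$ has type $\otp(x_\xi)$.

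\begin{thm}\label{thm:chain}
Let $\omega_1<\lambda\le\mu$ be regular. Assume $\iSRP(\mu)$, and that some function guesses order types. Let $\langle S_\alpha\st\alpha<\nu\rangle$, where $0<\nu\le\mu$, be a sequence of spread out subsets of $[H_\lambda]^\omega$, and let $\mathfrak A$ expand $\langle H_\mu,\in\rangle$ in a countable language. Then there are a continuous $\in$-chain $\langle M_\xi\st\xi<\omega_1\rangle$ of countable elementary submodels of $\mathfrak A$, with union $M$, and ordinals $\alpha_\xi\in M_\xi\cap\nu$, such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $M_\xi\cap H_\lambda\in S_{\alpha_\xi}$ for every $\xi<\omega_1$,
\item $\{\xi\st\alpha_\xi=\alpha\}$ is stationary for every $\alpha\in M\cap\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $e$ guess order types. For countable $Z\prec\mathfrak A$, let $\alpha(Z)$ be the $\alpha\in Z\cap\nu$ with $\otp(Z\cap\alpha)=e(Z\cap\omega_1)$, or $0$ if there is none. Put
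\[S=\{Z\in[H_\mu]^\omega\st Z\prec\mathfrak A\text{ and }Z\cap H_\lambda\in S_{\alpha(Z)}\}.\]
To see that $S$ is spread out, take $\theta$ large enough for all the $S_\alpha$, and let $X\prec N$ and $a\in X$ be as in the definition. By Fact \ref{fact:spread}(2), we may assume that $\mathfrak A,\nu,\langle S_\alpha\rangle\in X$. Let $\alpha=\alpha(X\cap H_\mu)$. Then $S_\alpha\in X$, so there is an isomorphism $\pi:X\to Y\prec N$ fixing $\langle a,\alpha,\nu,\mathfrak A\rangle$, with $Y\cap H_\lambda\in S_\alpha$. Now $Y\cap\omega_1=X\cap\omega_1$, and $\pi$ maps $X\cap\nu$ onto $Y\cap\nu$, preserving the order and fixing $\alpha$. So $\alpha(Y\cap H_\mu)=\alpha$, and $Y\cap H_\mu\in S$.

Let $\langle M_\xi\st\xi<\omega_1\rangle$ be a continuous $\in$-chain through $S$, and let $\alpha_\xi=\alpha(M_\xi)$. Then (1) holds. Given $\alpha\in M\cap\nu$, there are club many $\xi$ with $\alpha\in M_\xi$ and $M_\xi\cap\omega_1=\xi$. Stationarily many of these satisfy $e(\xi)=\otp(M_\xi\cap\alpha)$, and so $\alpha_\xi=\alpha$.
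\end{proof}

Following \cite[Def.~2.1]{FSa}, \emph{strongly exact} $\DSR(\omega_1,S^\lambda_\omega)$ says this. For any matrix $\langle B_{\beta,i}\st\beta<\lambda,\ i<\omega_1\rangle$ of stationary subsets of $S^\lambda_\omega$, there are a $\rho<\lambda$ of uncountable cofinality and an $R\sub\rho$ containing a club, such that
\begin{itemize}
\item $B_{\beta,i}\cap\rho$ is stationary in $\rho$ for all $\beta\in R$ and $i<\omega_1$, and
\item each stationary $U\sub\rho$ has stationary intersection with one of these sets.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:dsr}]
Fix a bijection $g:\lambda\to\lambda\times\omega_1$. The sets $S_\alpha=\{Y\in[H_\lambda]^\omega\st\sup(Y\cap\lambda)\in B_{g(\alpha)}\}$ are spread out, by Fact \ref{fact:spread}(3). Apply Theorem \ref{thm:chain} with $\mu=\nu=\lambda$ and $\mathfrak A=\langle H_\lambda,\in,g\rangle$. The rest is as in \cite[Lemma 3.3]{FSa}.

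Let $R=M\cap\lambda$ and $\rho=\sup R$. The ordinals $\rho_\xi=\sup(M_\xi\cap\lambda)$ enumerate a club in $\rho$ which is contained in $R$, and $\rho_\xi\in B_{g(\alpha_\xi)}$. Since $g[R]=R\times\omega_1$, clause (2) gives the first requirement. If $U\sub\rho$ is stationary, then so is $\{\xi\st\rho_\xi\in U\}$. As $\alpha_\xi\in M_\xi$, Fodor's lemma makes $\alpha_\xi$ constant on a stationary subset of this set, which gives the second requirement.
\end{proof}

\section{Separations}\label{sec:separations}

\subsection{Scales and Namba forcing}

For $f,g:\omega_1\to\omega_1$, write $f<^*g$ if $f(\beta)<g(\beta)$ for all but countably many $\beta$. A \emph{scale} is a sequence $\langle g_\xi\st\xi<\omega_2\rangle$ of such functions that is increasing and cofinal in $<^*$. For each countable limit ordinal $\delta$, fix an increasing sequence $\langle\delta[n]\st n<\omega\rangle$ cofinal in $\delta$.

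\begin{defn}
A scale \emph{avoids} $E\sub\omega_1$ if for every nonempty countable $x\sub\omega_2$ with no largest element, the set $\{\beta<\omega_1\st\sup_{\xi\in x}g_\xi(\beta)\in E\}$ is countable.
\end{defn}

No scale can avoid a stationary set along the Namba sequence.

\begin{lem}\label{lem:namba}
Let $\langle g_\xi\st\xi<\omega_2\rangle$ be a scale, and let $E\sub\omega_1$ be a stationary set of limit ordinals. Then $\Nm$ forces that $\sup_n g_{\dot r(n)}(\beta)\in E$ for unboundedly many $\beta<\omega_1$.
\end{lem}

\begin{proof}
Fix $p\in\Nm$ and $\beta_0<\omega_1$. For $s\in\omega_2^{<\omega}$ and $\nu<\omega_2$, choose $t_s\in p$ and $\xi_{s,\nu}<\omega_2$ so that $\xi_{s,\nu}$ increases strictly with $\nu$ and $t_s{}^\frown\xi_{s,\nu}\sub t_{s^\frown\nu}$.

For countable $\beta\ge\beta_0$ and $\delta\in E$, consider the following game $\mathcal G_{\beta,\delta}$. In round $n$, player I plays an ordinal below $\omega_2$, and II answers with a larger $\nu_n<\omega_2$. Writing $s=\langle\nu_0,\ldots,\nu_{n-1}\rangle$, II must ensure that
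\[g_{\xi_{s,\nu_n}}(\beta)>\delta[n],\qquad\text{and}\qquad g_\xi(\beta)<\delta\ \text{ for every entry $\xi$ of }t_{s^\frown\nu_n}.\]
Player II wins by never violating these rules, so the game is determined.

Suppose II has a winning strategy in some $\mathcal G_{\beta,\delta}$. Let $U$ be the tree of those $s$ all of whose initial segments are legal positions from which II can win. Each $s\in U$ has $\omega_2$ many immediate successors in $U$. So $\{t_s\st s\in U\}$ generates a condition below $p$, and it forces $\sup_n g_{\dot r(n)}(\beta)=\delta$, as required.

Suppose instead that I has a winning strategy in each of these $\omega_1$ many games. View the strategies as functions of II's moves, and let $\Phi:\omega_2^{<\omega}\to\omega_2$ be their pointwise supremum. Then no infinite sequence with $\nu_n>\Phi(\nu_0,\ldots,\nu_{n-1})$ for all $n$ obeys the rules of any $\mathcal G_{\beta,\delta}$. I will produce one that does.

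In the game $\mathcal G_\beta$, player I plays $\gamma_n<\omega_1$, and II must answer with a $\nu_n>\Phi(s)$ such that $g_{\xi_{s,\nu_n}}(\beta)>\gamma_n$, where $s$ is as before. This game is also determined. Assume that I has a winning strategy $\tau_\beta$ for each $\beta\ge\beta_0$. Since the scale is cofinal, we can recursively choose $\nu_n>\Phi(s)$ so that $g_{\xi_{s,\nu_n}}(\beta)>\tau_\beta(s)$ for all but countably many $\beta$. For large $\beta$, this sequence defeats $\tau_\beta$, a contradiction.

So II has a winning strategy in some $\mathcal G_\beta$ with $\beta\ge\beta_0$. Take a countable $M\prec H_\Theta$, for large $\Theta$, containing this strategy, $\beta$, $\langle t_s\rangle$ and the scale, with $\delta=M\cap\omega_1\in E$. Let I play $\gamma_n=\delta[n]$. The answers of the strategy are in $M$, so $g_\xi(\beta)<\delta$ for all entries $\xi$ of the corresponding $t_s$. These answers exceed $\Phi$ and obey the rules of $\mathcal G_{\beta,\delta}$, which is the desired contradiction.
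\end{proof}

The goal is now a model of $\FA(\Gamma)$ with a scale that avoids a stationary set and consists of all the cofinal branches of a tree of size $\omega_1$.

\subsection{The iteration}

Let $\kappa$ be supercompact, and let $E\sub\omega_1$ be a stationary and costationary set of limit ordinals. After adding a Cohen subset of $\omega_1$, we may assume $\diamondsuit(E)$. Let $\ell:\kappa\to V_\kappa$ be a Laver function \cite{L}. Throughout, $\omega_1$ means $\omega_1^V$; it will turn out to be preserved.

By $\diamondsuit(E)$, there is a sequence $\langle(N_\delta,c_\delta)\st\delta\in E\rangle$ with the following property.
\begin{itemize}
\item[$(\diamondsuit)$] If $N\supseteq\omega_1$ is transitive, $c\in N$ and $N,z\in H_\Theta$, then there is a countable $X\prec H_\Theta$ with $N,c,z\in X$, such that $\delta=X\cap\omega_1\in E$ and the transitive collapse of $\langle X\cap N,\in,c\rangle$ is $\langle N_\delta,\in,c_\delta\rangle$.
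\end{itemize}
Indeed, take a continuous $\omega_1$-chain of such $X$, copy the trace of its union on $N$ to $\omega_1$, and guess the copy.

Suppose that $N_\delta$ is a countable transitive model of $\ZFCm$ and $c_\delta=\langle\B,b,\dot F,\dot x\rangle$, where in $N_\delta$, $\B$ is a complete Boolean algebra, $0\ne b\in\B$, and $\dot F,\dot x$ are names. Then fix a filter $g_\delta\ni b$ that is $\B$-generic over $N_\delta$, and let $x_\delta=\dot x^{g_\delta}$. If $x_\delta$ is a function from $\delta$ to $\delta$ that is not in $\dot F^{g_\delta}$, let $K_\delta=\{x_\delta\}$. In all other cases, and for all $\delta\notin E$, let $K_\delta=\emptyset$. Put
\[T=\{s\in\omega_1^{<\omega_1}\st s\rest\delta\notin K_\delta\text{ for all }\delta\le\dom(s)\}.\]

In any extension of $V$, let $\Hech$ consist of the pairs $(s,g)$ with $s\in T$ and $g:\omega_1\to\omega_1$. Here $(s',g')\le(s,g)$ if $s\sub s'$, $g'\ge g$ pointwise, and $s'(\beta)\ge g(\beta)$ for $\beta\in\dom(s')\setminus\dom(s)$. A stem can be extended to any countable length $\gamma$ by using values that are at least $\gamma$, because $K_\delta\sub\delta^\delta$. So $\Hech$ adds a cofinal branch of $T$ that is $<^*$-above all functions in the model over which it is forced.

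I now define an iteration $\langle\B_\alpha\st\alpha\le\kappa\rangle$, with $\B_0=\{0,1\}$. Generic filters for $\B_\alpha$ are denoted $G_\alpha$. The \emph{type} of an ordinal is its finite part modulo $3$. To get $\B_{\alpha+1}$, force over $V[G_\alpha]$ as follows.
\begin{description}
\item[Type 0] If $\ell(\alpha)=\langle\dot\Q,\theta_\alpha\rangle$, and $\B_\alpha$ forces that $\theta_\alpha$ verifies $\dot\Q$ and that $\dot\Q$ keeps the cofinality of $\omega_2^{V[G_\alpha]}$ uncountable, then use $\dot\Q$. Otherwise, use trivial forcing.
\item[Type 1] Use the $\sigma$-closed collapse of $|\B_\alpha|+\omega_1$ to $\omega_1$.
\item[Type 2] Use $\Hech$, and call the generic function $f_\alpha$. For $s\in T$ and a $\B_\alpha$-name $\dot g$ for a function, $(s,\dot g)$ also denotes the corresponding element of $\B_{\alpha+1}$.
\end{description}

Call a limit ordinal $\alpha$ \emph{tame} if $\B_i$ forces $\cf(\alpha)\le\omega_1$ for some $i<\alpha$, and let $i(\alpha)$ be the least such $i$. If $\alpha$ is not tame, then $\B_\alpha$ is the completed direct limit. If $\alpha$ is tame, then $\B_\alpha$ is the completion of $\B_{i(\alpha)}*\dot\C_\alpha$, where $\C_\alpha$ is defined in $W=V[G_{i(\alpha)}]$ from the algebras $\C_\gamma=\B_\gamma/G_{i(\alpha)}$, for $i(\alpha)\le\gamma<\alpha$:
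\begin{itemize}
\item If $\cf^W(\alpha)=\omega_1$, then $\C_\alpha$ is the completed direct limit. Fix a normal cofinal map $\pi_\alpha:\omega_1\to\alpha$.
\item If $\cf^W(\alpha)=\omega$, fix an increasing cofinal sequence $\langle\alpha_k\st k<\omega\rangle$ of ordinals of type $2$ above $i(\alpha)$. Then $\C_\alpha$ is the completion of the following poset $\P_\alpha$, the \emph{flat limit}.
\end{itemize}

\begin{defn}
A condition in $\P_\alpha$ is a pair $(t,\delta)$, where $t$ is a thread through the $\C_\gamma$, $\delta<\omega_1$, and for all but finitely many $k$,
\[t_{\alpha_k+1}=t_{\alpha_k}\wedge(s_k,\dot g_k)\quad\text{for some $s_k\in T$ of length $\delta$ and some name }\dot g_k.\]
The ordinal $\delta$ is the \emph{height} of the condition. For $\beta<\delta$, let $\ls_t(\beta)=\limsup_k s_k(\beta)$. Set $(t',\delta')\le(t,\delta)$ if $t'_\gamma\le t_\gamma$ for all $\gamma$, $\delta'\ge\delta$, and
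\[\ls_{t'}(\beta)\notin E\quad\text{whenever }\delta\le\beta<\delta'.\]
\end{defn}

The term $t_{\alpha_k+1}$ forces $f_{\alpha_k}\rest\delta=s_k$. So $\ls_t$ is well defined, $\ls_{t'}$ extends $\ls_t$ when $(t',\delta')\le(t,\delta)$, and the ordering is transitive.

The map $(t,\delta)\mapsto t_\gamma$ preserves the order. It is onto the nonzero part of $\C_\gamma$, since an eventually constant thread gives a condition of height $0$. If $0\ne b\le t_\gamma$ in $\C_\gamma$, then $(t\wedge b,\delta)$ is a condition below $(t,\delta)$. So this map is a projection, and $\C_\gamma$ becomes a complete subalgebra of $\C_\alpha$ by identifying $b$ with $\bigvee\{(t,\delta)\st t_\gamma\le b\}$. These identifications cohere, and in $\C_\alpha$,
\begin{equation}\label{eq:proj}
h_\gamma((t,\delta))=t_\gamma\qquad\text{and}\qquad(t,\delta)\wedge b=(t\wedge b,\delta).
\end{equation}

This completes the definition. For $\alpha<\kappa$, we may take $\B_\alpha\in V_\kappa$, so $\kappa$ is not tame. Let $\alpha\le\kappa$ be any limit ordinal that is not tame. Because of the collapses, $\cf(\alpha)>|\B_i|\ge|i|$ for all infinite $i<\alpha$. So $\alpha$ is regular and greater than $\omega_1$. Direct limits are taken at all stages of cofinality $\omega_1$ in $V$. Hence $\B_\alpha$ is $\alpha$-c.c.\ of size $\alpha$, by Baumgartner's theorem (see \cite[Fact 4.16]{F}).

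\subsection{The extension lemma}

Let $\pp$ be the tuple of all the data just fixed, including the iteration and the names for the $\pi_\alpha$ and the $\langle\alpha_k\rangle$. Fix a regular $\theta>2^{2^\kappa}$ and a set $A\sub\chi$ coding $H_\theta$, where $\chi$ is a cardinal. Let $N=L_{\chi^+}^A$, and let $\Theta$ be a much larger regular cardinal. The model $N$ is full. So if $X\prec H_\Theta$ is countable and $N\in X$, in $V$ or in some $V[G_i]$, then the collapse of $X\cap N$ is full.

Consider a countable transitive full model $\bN\in V$ with a distinguished element $\bar\pp$, and write $\delta=\omega_1^{\bN}$. Bars indicate objects defined in $\bN$ from $\bar\pp$. An \emph{approximation} is a finite partial map $u$ from $\bN$ to $N$ with $u(\bar\pp)=\pp$. Suppose that $u(\bar\gamma)=\gamma\le\kappa$, and that $\bG_{\bar\gamma}\in V$ is $\bar\B_{\bar\gamma}$-generic over $\bN$. Let $v_\gamma(u)\in\B_\gamma$ be the Boolean value of the statement
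\[\text{there is a }\sigma:\bN\prec N\text{ with }u\sub\sigma\text{ and }\sigma[\bG_{\bar\gamma}]\sub\dot G_\gamma.\]
Call such a $\sigma$ a \emph{witness}. The following remarks will be used freely.

First, $v_\gamma(u)\le u(\bar b)$ for $\bar b\in\bG_{\bar\gamma}\cap\dom(u)$. Second, if $z\in\bN$, then $v_\gamma(u)$ is the join of the $v_\gamma(u')$ over the extensions $u'$ of $u$ to $z$. In particular, we may add to $u$ any value that is definable from those already present. Third, a witness lifts to $\sigma^*:\bN[\bG_{\bar\gamma}]\prec N[G_\gamma]$. The target is again of the form $L_\tau^{A'}$, where $A'$ codes $A$ and $G_\gamma$, and it includes the $H_\theta$ of $V[G_\gamma]$. The domain is full; see \cite[\S2.1]{FSw}. Conversely, an elementary embedding between these two structures that agrees with $\sigma^*$ on $\dom(u)\cup\{\bG_{\bar\gamma}\}$ restricts to a witness.

Call $\bG_{\bar\gamma}$ \emph{good} if $\bar f_{\bar\xi}\notin K_\delta$ for each $\bar\xi<\bar\gamma$ of type $2$, where $\bar f_{\bar\xi}$ is the function added by $\bG_{\bar\gamma}$ at stage $\bar\xi$. If $\delta\notin E$, then every generic filter is good.

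\begin{lem}\label{lem:ext}
The following hold for every $j\le\kappa$.
\begin{itemize}
\item[$(\mathrm E_j)$] If $u$ is an approximation, $u(\bj)=j$, $u(\bi)=i<j$, and $\bG_{\bj}$ is good, then $v_i(u)\le h_i(v_j(u))$. Here $v_i(u)$ refers to $\bG_{\bi}=\bG_{\bj}\cap\bar\B_{\bi}$.
\item[$(\mathrm F_j)$] If $j$ is tame and has countable cofinality in $W=V[G_{i(j)}]$, then in $W$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item every condition in $\P_j$ has extensions of arbitrarily large height,
\item for every thread $t$, the infimum $t_\infty$ of its terms in $\C_j$ satisfies $h_\gamma(t_\infty)=t_\gamma$ for all $\gamma$.
\end{enumerate}
\end{itemize}
\end{lem}

The induction will need the following consequence of $(\mathrm E_j)$.

\begin{obs}\label{obs:use}
Assume $(\mathrm E_j)$. Let $X\prec H_\Theta$ be countable and contain $N,\pp,j$, a nonzero $b\in\B_j$, and finitely many names $\dot x\in N$ for subsets of $\omega_1$ or of $\omega_1^2$. Let $\sigma:\bN\prec N$ invert the collapse of $X\cap N$, and let $\bG_{\bj}\ni\sigma^{-1}(b)$ be good. Then some nonzero condition below $b$ forces that the restriction of each $\dot x$ to $\delta$ is $\sigma^{-1}(\dot x)^{\bG_{\bj}}$.

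Hence $\B_j$ adds no reals, preserves $\omega_1$, and keeps $\omega_1\setminus E$ stationary.
\end{obs}

\begin{proof}
Let $u\sub\sigma$ be an approximation whose range contains $0$, $j$, $b$ and the names. Then $v_0(u)=1$, so $v_j(u)\ne0$. This condition is as required, because the lift of a witness is the identity on $\delta$. For the last sentence, choose $X$ with $\delta\notin E$, and apply this to a name for a function from $\omega$ to $\omega_1$, or for a club.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
The proof is by induction on $j$.

\medskip\noindent\textbf{Case 1:} $j=\alpha+1$.

By $(\mathrm E_\alpha)$, we may assume that $i=\alpha$. Let $v_\alpha(u)\in G_\alpha$, let $\sigma\in V[G_\alpha]$ be a witness, and let $\bar H$ be the filter given by $\bG_{\bj}$ on the last iterand. We need a condition in the real iterand which forces that there is a witness for $v_j(u)$.

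For a nontrivial iterand of type $0$, the definition of ``$\theta_\alpha$ verifies $\Q$'', applied to $\sigma^*$, provides one. For type $1$, take a lower bound of $\sigma^*[\bar H]$. For type $2$, the proper initial segments of $\bar f_{\bar\alpha}$ are in $T$, and so $\bar f_{\bar\alpha}\in T$ by goodness. Let $g$ be the pointwise supremum of the second coordinates of the conditions in $\sigma^*[\bar H]$. Then $(\bar f_{\bar\alpha},g)$ is a lower bound of $\sigma^*[\bar H]$. Thus, for $\alpha$ of type $2$,
\begin{equation}\label{eq:hechler}
v_\alpha(u)\wedge(\bar f_{\bar\alpha},\dot g)\le v_{\alpha+1}(u)\quad\text{for some name }\dot g.
\end{equation}

\medskip\noindent\textbf{Preparation for the limit cases.}
Let $j$ be a limit ordinal. Suppose that coherent good filters $\bG_{\bar\gamma}$ are given for all $\bar\gamma<\bj$. A \emph{node} is a triple $(a,u,i)$, where $u$ is an approximation with $u(\bj)=j$, $i\in j\cap\ran(u)$, $a\in\B_i$, and $0\ne a\le v_i(u)$.

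To \emph{refine} this node, choose a maximal antichain below $a$ in $\B_i$. For each $b$ in it, choose $u_b\supseteq u$ with $b\le v_i(u_b)$, and choose $i_b\in\ran(u_b)$ with $i<i_b<j$. The triples
\[(b\wedge v_{i_b}(u_b),\,u_b,\,i_b)\]
are the successors of the node. By $(\mathrm E_{i_b})$, the first component projects to $b$. So these triples are nodes, and clause (ii) of Lemma \ref{lem:fusion} holds. The same can be done in the quotient by a generic filter for a stage at most $i$. I use the same notation for elements of the algebras and their images in the quotients.

Fix an enumeration $\langle z_n\st n<\omega\rangle$ of $\bN$. All trees below are built by refining. Nodes on level $n+1$ will have $z_n\in\dom(u)$, and the preimages of the stages along each branch will be cofinal in $\bj$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If a generic filter $G$ contains the first components of the nodes on a branch, then the union $\sigma$ of their approximations is an elementary embedding from $\bN$ to $N$, and $\sigma[\bG_{\bar\gamma}]\sub G$ for all $\bar\gamma<\bj$.
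\end{itemize}
Indeed, $\sigma$ is total, and each finite part of it extends to an elementary embedding. Any $\bar b\in\bG_{\bar\gamma}$ is in the domain of a node on the branch whose stage is at least $\sigma(\bar\gamma)$, and the first component of that node is below $\sigma(\bar b)$.

If $j$ is tame, then by $(\mathrm E_{i(j)})$, it suffices to prove $(\mathrm E_j)$ for $i\ge i(j)$. We may then argue separately for the two possible values of $\cf(j)$ in $V[G_{i(j)}]$.

\medskip\noindent\textbf{Case 2:} $j=\alpha$ is tame and has cofinality $\omega$ in $W=V[G_{i(\alpha)}]$.

Work in $W$, and write $\bar W$ for the corresponding generic extension of $\bN$. One construction will be used twice. Let $(a,u,i)$ be a node with $i\ge i(\alpha)$, and let $\langle\bar\alpha_k\rangle$ be the sequence chosen for $\bar\alpha$ in $\bar W$. Every witness maps $\bar\alpha_k$ to $\alpha_k$. Pick $k_0$ with $\alpha_{k_0}>i$, and build a tree with root $(a,u,i)$ as follows.

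Given a node on level $n$, let $k=k_0+n$. Refine the node to stage $\alpha_k$, putting $z_n$ and $\bar\alpha_k+1$ into the domains. Then use \eqref{eq:hechler} to replace each successor $(a',u',\alpha_k)$ with a node
\[(a'\wedge(\bar f_{\bar\alpha_k},\dot g),\,u',\,\alpha_k+1).\]
This does not change the projections.

Let $t^*$ be the thread given by Lemma \ref{lem:fusion}, with $\rho_n=\alpha_{k_0+n}+1$. Then $t^*_{\alpha_k+1}$ is the join of the first components on level $n+1$. The elements $a'$ on this level are pairwise disjoint, so the names $\dot g$ can be mixed. Hence $(t^*,\delta)\in\P_\alpha$, $t^*_i=a$, and
\begin{equation}\label{eq:ls}
\ls_{t^*}(\beta)=\limsup_k\bar f_{\bar\alpha_k}(\beta)\quad\text{for }\beta<\delta.
\end{equation}

The construction has one more property. Suppose $\bar t\in\bar W$ is a thread whose terms all lie in the given filters. Let $x=(a_x,u_x,i_x)$ be a node such that $u_x$ maps a name for $\bar t$ to a name for a thread $t$. Then
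\begin{equation}\label{eq:below}
(t^*\wedge a_x)_\gamma\le t_\gamma\quad\text{for all }\gamma.
\end{equation}
To see this, consider a node above $x$ at stage $\alpha_k+1$. The lift of any witness for it maps $\bar t$ to $t$, so the first component of the node is below $t_{\alpha_k+1}$. The join of these first components is $t^*_{\alpha_k+1}\wedge a_x$.

\smallskip\noindent\emph{Proof of $(\mathrm F_\alpha)$.}
Let $t\in W$ be a thread. By Observation \ref{obs:use}, there is a countable $X\prec H_\Theta^W$ containing $N,\pp,\alpha,G_{i(\alpha)}$ and a name for $t$, with $\delta=X\cap\omega_1\notin E$ as large as we wish. Let $\sigma:\bN\prec N$ invert the collapse of $X\cap N$. The preimage of $G_{i(\alpha)}$ is generic over $\bN$, and $t$ collapses to a thread $\bar t\in\bar W$.

Extend this preimage step by step to filters $\bG_{\bar\alpha_k}$ and $\bG_{\bar\alpha_k+1}$, generic over $\bN$, that contain the corresponding terms of $\bar t$. This is possible because $\bar t$ is a thread. The model and the filters are in $V$, as no reals have been added, and the filters are good, as $\delta\notin E$. Run the construction from the root $(1,u,i(\alpha))$, where $u\sub\sigma$ has the name for $t$ in its range. By \eqref{eq:below}, we get a condition $(t^*,\delta)$ with $t^*_\gamma\le t_\gamma$ for all $\gamma$.

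This proves (b). Given a nonzero $b\le t_\gamma$ in $\C_\gamma$, apply it to $t\wedge b$ to obtain a condition below $t_\infty\wedge b$.

For (a), suppose that $(t,\varepsilon)\in\P_\alpha$, with $\varepsilon<\delta$. For large $k$, the term $\bar t_{\bar\alpha_k+1}$ is represented in $\bN[\bG_{\bar\alpha_k}]$ by a condition $(s_k,\bar g_k)$ whose stem has length $\varepsilon$. Choose the next generic filter so that it contains $(s_k,\max(\bar g_k,\delta[k]))$. Then $\delta[k]\le\bar f_{\bar\alpha_k}(\beta)<\delta$ for $\varepsilon\le\beta<\delta$. By \eqref{eq:ls}, $\ls_{t^*}(\beta)=\delta\notin E$ for these $\beta$. So $(t^*,\delta)\le(t,\varepsilon)$.

\smallskip\noindent\emph{Proof of $(\mathrm E_\alpha)$.}
Now $\bG_{\bar\alpha}$ is a good generic filter. It induces a filter $\bar H$ on $\bar\P_{\bar\alpha}$ that is generic over $\bar W$. Assuming $a=v_i(u)\ne0$ in the quotient, run the construction from $(a,u,i)$. By \eqref{eq:proj}, it suffices to show that $(t^*,\delta)\le v_\alpha(u)$.

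So let $G\ni(t^*,\delta)$ be generic. Lemma \ref{lem:fusion} gives a branch, and $(*)$ gives an embedding $\sigma\supseteq u$. Let $\sigma^*$ be its lift to $\bar W$. It remains to check that $\sigma^*[\bar H]\sub G$.

Let $(\bar t,\varepsilon)\in\bar H$, and let $(t,\varepsilon)$ be its image. Take a node $x$ on the branch that has a name for $\bar t$ in its domain. Then $(t^*\wedge a_x,\delta)\in G$ by \eqref{eq:proj}, and \eqref{eq:below} holds. Suppose $\varepsilon\le\beta<\delta$. By $(\mathrm F_\alpha)$(a) and elementarity, $\bar H$ contains an extension $(\bar t',\varepsilon')$ of $(\bar t,\varepsilon)$ with $\varepsilon'>\beta$. By \eqref{eq:ls},
\[\ls_{t^*\wedge a_x}(\beta)=\limsup_k\bar f_{\bar\alpha_k}(\beta)=\ls_{\bar t'}(\beta)\in\delta\setminus E.\]
Therefore $(t^*\wedge a_x,\delta)\le(t,\varepsilon)$, and so $(t,\varepsilon)\in G$.

\medskip
In the two remaining cases, a direct limit is taken at $j$. So $\bG_{\bj}$ is generated by the $\bG_{\bar\gamma}$ with $\bar\gamma<\bj$, and an embedding as in $(*)$ is a witness for $v_j(u)$. Fix a sequence $\langle\bj_n\st n<\omega\rangle$ cofinal in $\bj$.

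\medskip\noindent\textbf{Case 3:} $j$ is tame and has cofinality $\omega_1$ in $V[G_{i(j)}]$.

By density, it suffices to show that $a\le h_i(v_j(u))$ for each node $(a,u,i)$ such that $i\ge i(j)$, and such that $a$ forces this case and decides $\pi_j(\delta)$, say to be $\rho<j$. In any generic extension by a filter containing $a$, every witness $\sigma$ for a stage at least $i(j)$ satisfies
\[\sup\sigma[\bj]=\sup\pi_j[\delta]=\rho.\]
In particular, $i<\rho$, and $a$ forces $\cf(\rho)=\omega$. Then $\rho$ is tame, since otherwise it would be regular and larger than $|\B_i|$. The inequality to be proved follows from the same inequality for the successors in any refinement. So after refining once, we may assume that $i\ge i(\rho)$.

Work in an extension $V[G_{i(\rho)}]$ in which $a$ is nonzero in the quotient. There, $\cf(\rho)\le\omega_1$, and in fact $\cf(\rho)=\omega$, because $\B_i$ preserves $\omega_1$. Fix a cofinal sequence $\langle\rho_n\rangle$ in $\rho$. Build a tree with root $(a,u,i)$. To refine a node on level $n$, take a name $\dot\sigma$ for a witness. Densely many conditions decide $\dot\sigma(z_n)$, an ordinal $\bar\xi\in[\bj_n,\bj)$ such that $\dot\sigma(\bar\xi)$ exceeds both $\rho_n$ and the current stage, and the value $\dot\sigma(\bar\xi)$. This value is below $\rho$; use it as the new stage.

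Let $t$ be the thread from Lemma \ref{lem:fusion}. By $(\mathrm F_\rho)$(b), $h_i(t_\infty)=a$, and by $(*)$, $t_\infty\le v_j(u)$. So $a\le h_i(v_j(u))$ holds in the quotient. As $G_{i(\rho)}$ was arbitrary, it holds in $V$.

\medskip\noindent\textbf{Case 4:} $j$ is not tame.

Then $j$ is regular, and $|\B_\gamma|<j$ for $\gamma<j$. So in each such $V[G_\gamma]$, $j$ is regular and exceeds $2^\omega=\omega_1$. Assume $a=v_i(u)\ne0$. Working in $V$, build a tree with root $(a,u,i)$, together with an increasing sequence $\langle\rho_n\rangle$ below $j$.

Suppose level $n$ is built and has size less than $j$. Choose $\rho_n<j$ above all stages and all $\rho_m$ used so far. Consider a node on level $n$. Fact \ref{fact:steer}, applied in the generic extension to the lift of a witness, shows that the node forces the existence of a witness $\sigma$ with $\sup\sigma[\bj]>\rho_n$. So the node can be refined as in Case 3, with new stages in $(\rho_n,j)$. Level $n+1$ again has size less than $j$.

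The ordinal $\rho=\sup_n\rho_n<j$ has cofinality $\omega$ in $V$, so $i(\rho)=0$, and all stages in the tree are below $\rho$. As in Case 3, Lemma \ref{lem:fusion}, $(\mathrm F_\rho)$(b) and $(*)$ give a condition $t_\infty\le v_j(u)$ with $h_i(t_\infty)=a$.
\end{proof}

\subsection{The model}

Let $G$ be $\B_\kappa$-generic. By Observation \ref{obs:use}, no reals are added and $\omega_1$ is preserved. By the collapses and the chain condition, each limit ordinal $\alpha\le\kappa$ that is not tame is the $\omega_2$ of $V[G_\alpha]$. In $V[G]$, $2^{\omega_1}=\omega_2=\kappa$, and each subset of $\omega_1$ appears at a stage below $\kappa$. So the functions $f_\xi$, for $\xi<\kappa$ of type $2$, form a scale when listed in increasing order. Let $\dot F$ be the canonical name for the set of these functions.

\begin{lem}\label{lem:diamond}
In $V[G]$, $\diamondsuit(E)$ holds, and the cofinal branches of $T$ are exactly the $f_\xi$.
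\end{lem}

\begin{proof}
Let $b\in\B_\kappa$ be nonzero. Let $\dot C\in N$ be a name for a club in $\omega_1$, and let $\dot x\in N$ be a name for a subset of $\omega_1$ or for a function from $\omega_1$ to $\omega_1$. Apply $(\diamondsuit)$ with $c=\langle\B_\kappa,b,\dot F,\dot x\rangle$ and $z=\langle\pp,\dot C\rangle$. The collapse of $X\cap N$ is then $N_\delta$, and $g_\delta$ is good, by the definition of $K_\delta$. By Observation \ref{obs:use}, some condition below $b$ forces that $\delta\in\dot C$ and that the restriction of $\dot x$ to $\delta$ is $x_\delta$. So the $x_\delta$ yield a $\diamondsuit(E)$-sequence in $V[G]$.

If $b$ forces that $\dot x$ is a function outside $\dot F$, then $K_\delta=\{x_\delta\}$, by elementarity. The same condition then forces that $\dot x\rest\delta\notin T$.
\end{proof}

\begin{lem}\label{lem:avoid}
In $V[G]$, the scale of the $f_\xi$ avoids $E$.
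\end{lem}

\begin{proof}
Let $x\in V[G]$ be a nonempty countable set of ordinals of type $2$ below $\kappa$ with no largest element, and let $\alpha=\sup x$.

I claim that the flat limit was used at $\alpha$. If $\alpha$ is not tame, then $\alpha=\omega_2^{V[G_\alpha]}$. The forcing at stage $\alpha$ keeps its cofinality uncountable, and the $\sigma$-closed collapse at stage $\alpha+1$ makes it $\omega_1$. If $\alpha$ is tame and a direct limit was used, then $\cf(\alpha)=\omega_1$ in $V[G_{i(\alpha)}]$. In either case $\cf(\alpha)=\omega_1$ in $V[G]$, which is false.

So $G$ induces a generic filter on $\P_\alpha$. Let $(t,\varepsilon)$ be in it. By $(\mathrm F_\alpha)$(a) and the definition of the ordering, $\limsup_k f_{\alpha_k}(\beta)\notin E$ for all $\beta\ge\varepsilon$. For all sufficiently large $\beta$, the map $\xi\mapsto f_\xi(\beta)$ is increasing on the countable set $x\cup\{\alpha_k\st k<\omega\}$. For such $\beta$,
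\[\sup_{\xi\in x}f_\xi(\beta)=\limsup_k f_{\alpha_k}(\beta)\notin E.\qedhere\]
\end{proof}

\begin{lem}\label{lem:fa}
$V[G]$ satisfies $\FA(\Gamma)$.
\end{lem}

\begin{proof}
This is Baumgartner's argument. In $V[G]$, let $\Q\in\Gamma$ be verified by $\theta'>\kappa$, and let $\langle D_\xi\st\xi<\omega_1\rangle$ be a sequence of dense subsets of $\Q$. Choose a name $\dot\Q$ for $\Q$ that is forced to be verified by $\theta'$ and to keep the cofinality of $\kappa$ uncountable. Let $j:V\to M$ be a supercompactness embedding with critical point $\kappa$ and $j(\ell)(\kappa)=\langle\dot\Q,\theta'\rangle$, where $M$ is closed under $2^{\theta'}$-sequences.

Both properties of $\dot\Q$ also hold in $M$. For the first, note that $M[G]$ and $V[G]$ have the same $H_{\theta'}$, and that the existence of the required $\sigma'$ amounts to the ill-foundedness of a tree, so it is absolute. The same applies to every $\B_\kappa$-generic filter in place of $G$. Hence the iteration of $M$ begins with $\B_\kappa*\dot\Q$.

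Let $G^*$ be $j(\B_\kappa)$-generic over $V$, extending $G$, and let $H$ be the induced filter on $\Q$. Since $j[G]=G$, the embedding lifts to $j:V[G]\to M[G^*]$. The set $j[H]$ is in $M[G^*]$, and it generates a filter on $j(\Q)$ that meets each $j(D_\xi)$. By elementarity, $V[G]$ has a filter on $\Q$ that meets each $D_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model is $V[G]$. Clauses (1) and (2) hold by Lemmas \ref{lem:diamond} and \ref{lem:fa}, and (3) follows by Fact \ref{fact:spread}(1). For (4), consider this $\Sigma_1$ statement in the parameters $T,E,\omega_1\in H_{\omega_2}$:
\begin{quote}
There is a sequence $\langle g_n\st n<\omega\rangle$ of cofinal branches of $T$ such that each $g_n$ is $<^*$-below some $g_m$, and $\sup_n g_n(\beta)\in E$ for unboundedly many $\beta<\omega_1$.
\end{quote}
It is false in $V[G]$, by Lemmas \ref{lem:diamond} and \ref{lem:avoid}. The set $E$ is stationary in $V[G]$, so by Lemma \ref{lem:namba}, Namba forcing makes the statement true. By Fact \ref{fact:bfa}(2), $\BFA(\Nm)$ fails. By Fact \ref{fact:bfa}(1), so does $\BSCFA$.
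\end{proof}

\subsection{The version with stationary sets}

The axiom $\FA^{++}(\Gamma)$ asks in addition that the filter interpret $\omega_1$ many given names for stationary subsets of $\omega_1$ as stationary sets. It can be obtained by giving up control over the branches of $T$, at the cost of one step in the hierarchy of bounded axioms.

\begin{thm}\label{thm:plus}
If there is a supercompact cardinal, then some forcing extension satisfies $\diamondsuit$, $\FA^{++}(\Gamma)$, and the failure of $\BSCFA({\le}\omega_2)$.
\end{thm}

\begin{proof}
Repeat the construction with $K_\delta=\emptyset$ for all $\delta$, so that all generic filters are good. Lemmas \ref{lem:ext}, \ref{lem:avoid} and \ref{lem:fa} and the proof of $\diamondsuit(E)$ are unaffected.

Now each quotient $\B_\kappa/G_i$ preserves stationary subsets of $\omega_1$. To see this, let $S\in V[G_i]$ be stationary, let $h_i(b)\in G_i$, and let $\dot C\in N$ be a $\B_\kappa$-name for a club. In $V[G_i]$, take a countable $X\prec H_\Theta$ containing $N,\pp,i,G_i,b,\dot C$, with $\delta=X\cap\omega_1\in S$. Let $\sigma$ invert the collapse of $X\cap N$. Extend the preimage of $G_i$ to a generic filter $\bG_{\bar\kappa}$ containing the preimage of $b$. If $u\sub\sigma$ is an approximation with $i,\kappa,b,\dot C\in\ran(u)$, then $v_i(u)\in G_i$. By $(\mathrm E_\kappa)$, $v_\kappa(u)$ is nonzero in the quotient. It is below $b$ and forces $\delta\in\dot C$.

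So in the proof of Lemma \ref{lem:fa}, the stationary subsets of $\omega_1$ in $M[G][H]$ stay stationary in $M[G^*]$. This gives $\FA^{++}(\Gamma)$.

Finally, suppose $\BFA(\Nm,{\le}\omega_2)$ holds in $V[G]$. Let $\mathfrak M$ be $\langle H_{\omega_2},\in\rangle$, expanded by the scale, by $E$, and by predicates naming each countable ordinal. It has size $\omega_2$. By Lemma \ref{lem:namba}, $\Nm$ forces the $\Sigma_1$ statement that some increasing $\omega$-sequence from the scale of $\mathfrak M$ has its pointwise supremum in $E^{\mathfrak M}$ at unboundedly many points of $\omega_1^{\mathfrak M}$. By Fact \ref{fact:bfa}(3), this is true of a transitive structure that embeds elementarily into $\mathfrak M$. The embedding fixes $\omega_1$ pointwise, and hence fixes $E$ and all functions from $\omega_1$ to $\omega_1$ in its domain. This contradicts Lemma \ref{lem:avoid}.
\end{proof}

\section{Questions}\label{sec:questions}

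Section \ref{sec:consequences} leaves one part of \cite[Question 5.4]{FSa} open: does $\iSRP+\CH$ imply $\DSR(\omega_1,S^\lambda_\omega)$ for regular $\lambda>\omega_2$? By Theorem \ref{thm:chain}, a counterexample would have to be a model of $\CH$ in which no function guesses order types. In particular, $\diamondsuit$ would have to fail in it.

Two questions arise from Section \ref{sec:separations}. The first is whether Theorems \ref{thm:main} and \ref{thm:plus} can be combined: is $\FA^{++}(\Gamma)+\diamondsuit$ consistent with the failure of $\BSCFA$? The second concerns the gap between clauses (2) and (3) of Theorem \ref{thm:main}: does $\iSRP+\diamondsuit$ imply the forcing axiom for countably distributive subcomplete forcing?

\end{document}
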